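\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{positivity}{Positivity Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{G-equivariant Alterfold TQFT:\\ necessary and sufficient conditions}
\author{Claude}
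\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feng and Liu obtained an $(n+1)$-dimensional Alterfold TQFT from a $G$-equivariant $S^n$-algebra, assuming that $G$ is discrete and that the algebra is semisimple, completely finite, Morita invariant, and has nonzero global dimensions.
We determine exactly which algebras give such a theory, for every topological group $G$ and every $n\ge1$.
A TQFT which extends the sphere functional and is generated by collars exists if and only if the algebra is semisimple and finite over each background.
It is then unique, its state spaces are the skein spaces, and it is unitary exactly when the algebra is reflection positive.
The global dimensions never vanish: we extend the spherical case of the positivity theorem of Etingof, Nikshych and Ostrik to all codimensions.
For discrete $G$, Morita invariance is replaced by a finite index condition, which is necessary and which always holds for finite $G$.
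\end{abstract}

\tableofcontents

\section{Introduction}

The state sum of Turaev--Viro and Barrett--Westbury \cite{TV92,BW96} divides by the global dimension of a spherical fusion category. Over $\C$ this is no restriction, since Etingof, Nikshych and Ostrik proved that the dimension is positive \cite[Theorem 2.3]{ENO05}. The four-dimensional state sum of Douglas and Reutter \cite{DR18} divides by a sum of reciprocals of such numbers; see also D\'ecoppet \cite{Dec22} for nonvanishing and separability of fusion $2$-categories. Each further dimension brings a new denominator.

Homotopy quantum field theories add a map to a fixed target space. State sums with target $K(G,1)$ are due to Turaev in dimension two \cite{Tur99} and to Turaev and Virelizier in dimension three \cite{TV12}. S\"ozer and Virelizier allow $2$-types in dimension three \cite{SV23}, and Cellot constructs invariants of closed $4$-manifolds mapping to a $3$-type \cite{Cel26}. Every connected countable simplicial complex is the classifying space of a topological group \cite{Mil56}, so principal bundles give a common language for such targets.

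In arbitrary dimension, Walker builds a path integral one handle at a time, from an $n$-category whose cylinder categories are assumed to be finite semisimple \cite{Wal06,Wal21}. Wesley develops the unitary side of that theory \cite{Wes26}. Ha\"ioun describes smooth once-extended theories by handle attachments and shows that the $0$-handle determines the others \cite{Hai24}. Independently of these, Liu constructs Alterfold TQFTs from a functional on the $n$-sphere, assuming either reflection positivity or strong semisimplicity \cite{Liu24}.

The closest earlier result is the equivariant construction of Feng and Liu \cite{FL26}. It applies to a discrete group $G$ and a $G$-equivariant $S^n$-algebra with three properties. Strong semisimplicity (SS) says that the local algebras are semisimple \emph{and} that all global dimensions $\mu(\alpha)$ are nonzero. Complete finiteness (CF) makes the sums finite. Morita invariance (MI) says that for every irreducible $0$-morphism $\alpha$ the number
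\begin{equation}\label{eq:mug}
\mu_g(\alpha)=\sum_{\beta}\frac{\Tr(\beta)^2}{\mu(\beta)}
\end{equation}
is independent of $g\in G$, where $\beta$ runs over representatives of the irreducible $\alpha$--$\alpha$ bimodules of degree $g$.

We let $G$ be any topological group and describe a $G$-equivariant $S^n$-algebra $\V=(V,Z)$ by its skein spaces $V(F;c)$ and its sphere functional $Z$. This includes all the algebras of \cite{FL26}. We use two conditions. Semisimplicity (S) asks only that the local algebras be semisimple. Background finiteness (BF) asks for finite-dimensional disk spaces, and for finitely many classes of irreducible morphisms once the boundary and the bundle are fixed.

Our cobordisms carry a principal $G$-bundle, two time boundaries, and a space boundary labeled by $\V$. An \textbf{Alterfold extension} of $\V$ is a symmetric monoidal functor from this category to finite-dimensional vector spaces which is linear in the labels, agrees with $Z$ on balls, and has state spaces spanned by labeled collars. The last property also holds for the theory of \cite{FL26}, where it follows from the $S^{k-1}$-relations.

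\begin{maintheorem}
Let $G$ be a topological group, $n\ge1$, and $\V$ a $G$-equivariant $S^n$-algebra over $\C$. Then $\V$ has an Alterfold extension if and only if it satisfies \textup{(S)} and \textup{(BF)}.
The extension is unique up to monoidal natural isomorphism, it satisfies the global $S^{k-1}$-relations, and its state space on $(F,c)$ is $V(F;c)$. If $\V$ has a reflection, the extension is unitary if and only if $\V$ is reflection positive.

For discrete $G$ and an algebra in the sense of \cite{FL26}, the condition is that \textup{(S)} and \textup{(CF)} hold and that, for each irreducible $0$-morphism $\alpha$, the subgroup $G_\alpha$ of degrees of irreducible $\alpha$--$\alpha$ bimodules has finite index in $G$.
\end{maintheorem}

This combines Theorems~\ref{thm:global}--\ref{thm:necessity} and Proposition~\ref{prop:discrete}. We show that (MI) means $G_\alpha=G$ for all $\alpha$. In particular, for finite $G$ both (MI) and the hypothesis on global dimensions can be deleted from the theorem of Feng and Liu, and the remaining hypotheses are necessary. The hypothesis on global dimensions is removed by the following result, which uses no reflection structure.

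\begin{positivity}
Suppose that $\V$ satisfies \textup{(S)} and \textup{(BF)}, and let $\alpha$ be an irreducible $k$-morphism. If $n-k$ is odd, then $\mu(\alpha)>0$. If $n-k$ is even, then $\mu(\alpha)/\Tr(\alpha)^2>0$.
\end{positivity}

The cases $n-k=2,3$ correspond to the results recalled in the first paragraph, and the even step of our proof is modeled on the fusion ring argument of \cite{ENO05}. We know of no earlier proof in all codimensions, although Johnson-Freyd and Reutter have announced a theory of higher semisimple categories \cite{Reu22}.

The idea of defining each handle map by inverting a pairing is Walker's. A nonsemisimple version by Reutter and Walker, conditional on nondegeneracy at each step, is announced in \cite{Wal21} and described in \cite{Hai24}. The explicit $S^{k-1}$-relations and the adjacent move come from \cite{Liu24,FL26}. Here we prove that the required pairings are always nondegenerate under (S) and (BF). Positivity enters twice: it gives nondegeneracy, and it shows that the handle maps are invariant under all PL automorphisms of a handle. Triangulations are then compared by Kirillov's bisections \cite{Kir12}. A rank estimate for the universal construction of \cite{BHMV95} gives the gluing law. We do not use the main theorem of \cite{FL26}.

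Section~2 defines the input and the two conditions. Section~3 constructs the local relations and proves the Positivity Theorem. Section~4 defines the cobordism category, and Section~5 proves existence, uniqueness and necessity. Section~6 treats discrete groups and examples. Two geometric proofs are deferred to the appendix.

\section{G-equivariant hyper sphere algebras}

Fix a topological group $G$ and $n\ge1$, and put $I=[0,1]$. A \emph{manifold} is a compact PL manifold with a principal $G$-bundle, which we omit from the notation. Isomorphisms are bundle maps covering PL homeomorphisms, and isotopies are continuous families of these covering PL isotopies. Standard disks and spheres carry the trivial bundle, and $N\times Q$ carries the bundle pulled back from $N$. A bar reverses orientation. We use the elementary theory of PL balls, collars and regular neighborhoods from \cite{RS72}.

\subsection{Skein spaces}

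The following is a system of fields and local relations in the style of Morrison and Walker \cite{MW12}, together with a sphere functional.

\begin{defi}[$G$-$S^n$-algebra]\label{def:algebra}
A $G$-equivariant $S^n$-algebra $\V=(V,Z)$ consists of the following.
\begin{itemize}
\item[(A1)] \emph{Patterns.} Each manifold of dimension at most $n$ has a set of patterns, independent of orientation. Patterns can be transported by isomorphisms, restricted to the boundary, glued along matching parts of boundaries, and pulled back along projections $N\times Q\to N$. These operations are compatible. The pullback of $a$ is written $a\times Q$.

\item[(A2)] \emph{Vectors.} An oriented $n$-manifold $M$ and a pattern $c$ on $\partial M$ give a complex vector space $V(M;c)$, functorial under oriented isomorphisms and multiplicative under disjoint union. A pattern on $M$ gives a vector. There are natural associative bilinear gluing maps $\cup$ extending the gluing of patterns. Attaching a product collar and absorbing it into $M$ does not change a vector. An isotopy which preserves $c$ at all times acts trivially.
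\end{itemize}
When we glue along an $(n-1)$-manifold $Y$, the patterns on the rest of the boundary are understood to be products near $\partial Y$. The \emph{cylinder category} $\A(Y)$ has as objects the patterns on $Y$ with a given boundary, and as morphisms the vectors on $Y\times I$ with the product pattern on $\partial Y\times I$.
\begin{itemize}
\item[(A3)] \emph{Excision.} Gluing induces an isomorphism
\[
V(M_1;c_1\cup -)\otimes_{\A(Y)}V(M_2;-\cup c_2)\cong V(M_1\cup_YM_2;c_1\cup c_2).
\]

\item[(A4)] \emph{General position.} Let $0\le k<n$ and $q=n-k$.

(a) For a pattern $s$ on $S^{k-1}$, the space $V(D^k\times D^q;s\times D^q\cup u)$ is spanned by the vectors $T(a\times D^q)$, where $a$ is a pattern on $D^k$ with boundary $s$ and $T$ is a morphism of $\A(D^k\times S^{q-1})$.

(b) Let $S^{k-1}\times D^q$ be embedded in a closed $(n-1)$-manifold $N$. Every pattern on $N$ is joined to one which restricts to a product $s\times D^q$ by a pattern on $N\times I$ whose mirror image is its inverse in $\A(N)$.

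\item[(A5)] \emph{Sphere functional.} For each oriented $(n+1)$-ball $H$ there is a linear functional $Z$ on $V(\partial H)$, invariant under oriented isomorphisms of balls. For each $n$-ball $D$, the functional of $D\times I$ gives nondegenerate bilinear maps $V(D;c)\times V(\ol D;c)\to\C$.
\end{itemize}
\end{defi}

Suppose that $G$ is discrete and that we are given an algebra in the sense of \cite[Section 3]{FL26}. A $G$-labeled stratification presents a principal bundle, with the wall labels as transition functions. Define a pattern to be such a stratification together with an isomorphism from its bundle to the given one; in dimension $n$ we exclude point strata. Define a \emph{diagram} to be a $V$-labeled $n$-manifold with such an isomorphism. Let $V(M;c)$ be the span of the diagrams with boundary $c$, modulo isotopy relative to the boundary and the null vectors of \cite{FL26}. This is the condensation space of that paper, with the bundle recorded.

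\begin{prop}\label{prop:FL}
These data satisfy \textup{(A1)--(A5)}.
\end{prop}
\begin{proof}
See Appendix~\ref{app:FL}.
\end{proof}

\subsection{Irreducible morphisms, (S) and (BF)}\label{sec:morphisms}

Fix $0\le k<n$, $q=n-k$, and a pattern $s$ on $S^{k-1}$. A \emph{type} is a pattern $a$ on $D^k$ with boundary $s$. Stacking in the last coordinate makes
\[
E(a)=V\bigl(D^k\times D^q;\partial(a\times D^q)\bigr)
\]
a unital algebra. It is commutative if $q\ge2$, and $E(a)=E(a\times D^j)$ for $j<q$.

Let $x\in E(a)$, and let $Q$ be a $q$-manifold with $D^k\times Q$ oriented. We write $x\times Q$ for $a\times Q$ with $x$ inserted once in each component, along an oriented embedding of the form $\id\times\iota$. By (A2) the choice of $\iota$ is immaterial. Put
\[
[x]=x\times S^q,\qquad \Tr(x)=Z\bigl([x]\cup s\times D^{q+1}\bigr).
\]
A reflection of $D^{q+1}$ shows that $\Tr(x)$ is the same for both orientations. By (A2) and (A5), $\Tr(xy)$ is a nondegenerate symmetric form on $E(a)$.

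Put $Y=D^k\times S^{q-1}$ and $\A=\A(Y)$, with boundary pattern $s\times S^{q-1}$. The spaces
\[
L(u)=V(D^k\times D^q;s\times D^q\cup u),\qquad
L'(u)=V(\ol{D^k\times D^q};s\times D^q\cup u)
\]
form a left and a right $\A$-module. They are paired by (A5), and $\la Tl,l'\ra=\la l,l'T\ra$.

\begin{defi}
An \emph{irreducible $k$-morphism} with link boundary $s$ is a minimal idempotent $\alpha$ of some $E(a)$. Two of them are \emph{annular equivalent}, written $\alpha\sim\gamma$, if each is the image of the other under a morphism of $\A$.
\end{defi}

\begin{defi}[(S) and (BF)]
Condition (S) says that every $E(a)$ is a finite-dimensional semisimple algebra. Condition $(\mathrm{BF}_n)$ says that every $V(D^n;c)$ is finite dimensional. For $k<n$, condition $(\mathrm{BF}_k)$ says that each pattern $s$ on $S^{k-1}$ is the link boundary of only finitely many annular equivalence classes. Condition (BF) is the conjunction of $(\mathrm{BF}_0),\dots,(\mathrm{BF}_n)$.
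\end{defi}

Assume (S). Then $\alpha E(a)\alpha=\C\alpha$, and so $\Tr(\alpha)\ne0$ by nondegeneracy. Fix a reflection $z\mapsto\bar z$ of $D^q$. It induces a bijection $x\mapsto x'$ from $E(a)=L(a\times S^{q-1})$ to $L'(a\times S^{q-1})$, with $\la x,y'\ra=\Tr(xy)$. The idempotent $e_\alpha=\alpha\times(S^{q-1}\times I)$ of $\A$ satisfies
\begin{equation}\label{eq:e}
e_\alpha x=\alpha x\alpha\in\C\alpha,\qquad x'e_\alpha=(\alpha x\alpha)'\in\C\alpha'.
\end{equation}
The map $(z,t)\mapsto(\bar z,1-t)$ gives an oriented involution of the ball $D^k\times D^q\times I$. On the side $Y\times I$ it induces a linear anti-involution $T\mapsto T^\vee$ on morphisms between objects of the form $a\times S^{q-1}$. We have $e_\alpha^\vee=e_\alpha$, and invariance of $Z$ gives
\begin{equation}\label{eq:turn}
\la T\alpha,\gamma'\ra=\la T^\vee\gamma,\alpha'\ra .
\end{equation}

\begin{lem}\label{lem:span}
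Assume \textup{(S)}.
\begin{enumerate}
\item[(1)] The irreducible morphisms $\alpha$ generate $L$, and the $\alpha'$ generate $L'$.
\item[(2)] If $\la T\alpha,\gamma'\ra\ne0$ for some $T$, then $\alpha\sim\gamma$.
\item[(3)] Every vector $l'\cup\alpha$ on $D^k\times S^q$ is a multiple of $[\alpha]$. The $[\alpha]$ span $V(D^k\times S^q;s\times S^q)$, and $[\alpha]/\Tr(\alpha)$ depends only on the class of $\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
(1). Use (A4a) and write the unit of $E(a)$ as a sum of minimal idempotents.

(2). By \eqref{eq:e}, $e_\gamma T\alpha$ is a multiple of $\gamma$. It is nonzero because it pairs nontrivially with $\gamma'$. By \eqref{eq:turn} we may exchange $\alpha$ and $\gamma$.

(3). We have $l'\cup\alpha=l'e_\alpha\cup\alpha\in\C(\alpha'\cup\alpha)=\C[\alpha]$. Such vectors span by (A3) and (1). If $\gamma=T\alpha$, then $[\gamma]=\gamma'T\cup\alpha$ is a multiple of $[\alpha]$. Capping with $s\times D^{q+1}$ and applying $Z$ determines the multiple.
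\end{proof}

A sum over irreducible morphisms always means a sum over one representative of each class.

\subsection{Reflection positivity (RP)}

\begin{defi}
A \emph{reflection} is a family of conjugate-linear maps $\theta:V(M;c)\to V(\ol M;c)$ with $\theta^2=\id$, which commute with isomorphisms and gluing, preserve the vectors of patterns, and satisfy $Z(\theta x)=\ol{Z(x)}$. The algebra is (RP) if $\la x,\theta x\ra\ge0$ for every vector $x$ on an $n$-ball.
\end{defi}

A reflection in the sense of \cite{FL26} gives one in this sense by reflecting every label of a diagram.

\section{Global dimensions and $S^{k-1}$-relations}\label{sec:local}

\subsection{The inductive definition}

For $0\le k\le n+1$ put
\[
H_k=D^k\times D^{n+1-k},\qquad U_k=S^{k-1}\times D^{n+1-k},\qquad W_k=D^k\times S^{n-k},
\]
oriented so that $\partial H_k=U_k\cup\ol{W_k}$. A \emph{$k$-cut} of an oriented $(n+1)$-manifold $B$ is an oriented copy $H\subset B$ of $H_k$ such that $B$ is obtained by attaching $H$ along $W_k$ to a manifold, denoted $B-H$. Until Section~\ref{sec:cuts}, cuts come with a parametrization. By (A3), a family of maps $V(U_k;c)\to V(W_k;c)$ which commutes with $\A(\partial U_k)$ induces a map $V(\partial B)\to V(\partial(B-H))$.

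A \emph{pairing} for an $n$-manifold $F$ is a linear functional on $V(\partial(F\times I))$. It gives bilinear maps $V(F;c)\times V(\ol F;c)\to\C$, across which cylinders can be moved from one argument to the other. We call it \emph{perfect} if for every $c$ the two spaces are finite dimensional and dual to each other.

\begin{defi}[Move $k$]\label{def:move}
Put $\Phi_{n+1}=Z$. Let $k\le n$, $q=n-k$, and suppose that $\Phi_{k+1}$ is defined. Write $S^q=D^q_+\cup D^q_-$. Then $D^k\times I\times D^q_+$ is a $(k+1)$-cut of $W_k\times I$, with the direction of $I$ chosen to match orientations, and its complement is a ball. Let $\la\,,\ra_k$ be the pairing $Z\circ\Phi_{k+1}$ for $W_k$. If it is perfect, define $\Phi_k:V(U_k;c)\to V(W_k;c)$ by
\begin{equation}\label{eq:Phi}
\la\Phi_kx,y\ra_k=Z(x\cup y),\qquad y\in V(\ol{W_k};c).
\end{equation}
\end{defi}

The map $\Phi_k$ commutes with cylinders, since they can be moved across both sides of \eqref{eq:Phi}. The pairing $\la\,,\ra_n$ is a product of two disk pairings. So it is perfect under $(\mathrm{BF}_n)$, and then
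\begin{equation}\label{eq:top}
\Phi_n(t\times D^1)=\sum_i v_i\otimes v^i
\end{equation}
for a pattern $t$ on $S^{n-1}$ and dual bases of the two disk spaces.

We continue by descending induction. \emph{In the rest of this section $k<n$, conditions \textup{(S)} and $(\mathrm{BF}_j)$ hold for $j>k$, and the results of the section are known at levels above $k$.} Condition $(\mathrm{BF}_k)$ is not used before Section~\ref{sec:nondeg}. We keep the notation of Section~\ref{sec:morphisms}.

\subsection{Global dimensions}

Identify $Y\times I$ with $W_{k+1}$. An endomorphism $T$ in $\A$ closes up to a vector on $\partial(Y\times I^2)$, with the product pattern on $\partial Y\times I^2$. Let $\tr(T)$ be the value of the functional $\la\,,\ra_{k+1}$ on it. Then $\tr(T'T)=\tr(TT')$ by isotopy, and this is a perfect pairing of $\A(u,v)$ with $\A(v,u)$ by induction.

For $l\in L(u)$ and $l'\in L'(v)$, regard $l\cup l'$ as a vector on $U_{k+1}$ and put $l\odot l'=\Phi_{k+1}(l\cup l')\in\A(v,u)$. Equation \eqref{eq:Phi} becomes
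\begin{equation}\label{eq:odot}
\tr\bigl(T(l\odot l')\bigr)=\la Tl,l'\ra,\qquad T\in\A(u,v).
\end{equation}
It follows that $(Tl)\odot(l'T')=T(l\odot l')T'$.

Suppose that $F=F_0\cup_Y(D^k\times D^q)$ and that $F_0$ has a pairing. Applying $\Phi_{k+1}$ to the cut $D^k\times I\times D^q$ of $F\times I$ gives the \emph{induced pairing} for $F$. For vectors $m$ on $F_0$ and $m'$ on $\ol{F_0}$ it reads
\begin{equation}\label{eq:induced}
\la m\cup l,\;l'\cup m'\ra=\la m(l\odot l'),m'\ra .
\end{equation}
By definition, $\la\,,\ra_k$ is induced from the pairing of the ball $D^k\times D^q_-$.

Reflecting $S^q$ in the second argument turns $\la\,,\ra_k$ into a bilinear form $(\,,)$ on $V(W_k;s\times S^q)$. Define the \emph{global dimension} by
\[
\mu(\alpha)=([\alpha],[\alpha]).
\]

\begin{lem}[Orthogonality]\label{lem:orth}
If $\alpha\not\sim\gamma$, then $\alpha\odot\gamma'=0$ and $([\alpha],[\gamma])=0$. Moreover
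\begin{equation}\label{eq:eigen}
(\alpha\odot\alpha')\alpha=\frac{\mu(\alpha)}{\Tr(\alpha)}\,\alpha,\qquad
\alpha'(\alpha\odot\alpha')=\frac{\mu(\alpha)}{\Tr(\alpha)}\,\alpha'.
\end{equation}
\end{lem}
\begin{proof}
By \eqref{eq:induced}, $([\alpha],[\gamma])=\la(\alpha\odot\gamma')\gamma,\alpha'\ra$. The first assertion now follows from \eqref{eq:odot} and Lemma~\ref{lem:span}(2). Since $\alpha\odot\alpha'=e_\alpha(\alpha\odot\alpha')e_\alpha$, the left sides of \eqref{eq:eigen} are multiples of $\alpha$ and $\alpha'$. Pairing them with $\alpha'$ and $\alpha$ gives the coefficients.
\end{proof}

Let $\alpha,\gamma$ have types $a,b$, and let $t=a\cup(s\times I)\cup b$ be the resulting pattern on $S^k=\partial(D^k\times I)$. Suppose that $q\ge2$ and that $\beta$ is an irreducible $(k+1)$-morphism with link boundary $t$. Inserting $\alpha$ and $\gamma$ in collars of the two ends gives two idempotents in the algebra containing $\beta$. They are central, since they slide along these collars, so each multiplies $\beta$ by $0$ or $1$. We call $\beta$ an \emph{$\alpha$--$\gamma$ bimodule} if both factors are $1$.

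\begin{lem}[Recursion]\label{lem:recursion}
If $q=1$, then for $x\in E(a)$ and $y\in E(b)$,
\begin{equation}\label{eq:cardy}
([x],[y])=\operatorname{trace}\bigl(v\mapsto yvx\ \text{ on }V(D^n;t)\bigr).
\end{equation}
This formula needs only $(\mathrm{BF}_n)$. If $q\ge2$, then
\begin{equation}\label{eq:recursion}
([\alpha],[\gamma])=\sum_{\beta\text{ an $\alpha$--$\gamma$ bimodule}}\frac{\Tr(\beta)^2}{\mu(\beta)}.
\end{equation}
\end{lem}
\begin{proof}
Move both insertions into the half $D^q_-$, so that the cut in Definition~\ref{def:move} meets only the pattern $t\times D^q_+$. If $q=1$, apply \eqref{eq:top}. The remaining sphere has the value $\sum_i\la yv_ix,v^i\ra$, which is \eqref{eq:cardy}.

If $q\ge2$, formula \eqref{eq:relation} at level $k+1$ replaces $t\times D^q_+$ by $\sum_\beta\Tr(\beta)\mu(\beta)^{-1}[\beta]$. The remaining sphere is the one defining $\Tr(\beta)$, with $\alpha$ and $\gamma$ inserted at the ends. Its value is $\Tr(\beta)$ for a bimodule and zero otherwise.
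\end{proof}

For $q=1$ we get $\mu(\alpha)=\dim\alpha E(a)\alpha=1$. Together with \eqref{eq:recursion}, this shows that $\mu$ is the global dimension of \cite{Liu24,FL26}; compare the norm in \cite{Wal21}.

\subsection{Positivity}

\begin{thm}[Positivity]\label{thm:positive}
If $q$ is odd, then $\mu(\alpha)>0$, and $(\,,)$ is real and positive definite on the real span of all the vectors $[\alpha]$ with link boundary $s$. If $q$ is even, then $\mu(\alpha)/\Tr(\alpha)^2>0$.
\end{thm}
\begin{proof}
If $q\ge2$, then $\alpha\in E(a)=E(a\times I)$ is itself an irreducible $\alpha$--$\alpha$ bimodule, with the same trace. We include it among the representatives in \eqref{eq:recursion}.

(1). Let $q$ be odd. We claim that $([\alpha],[\gamma])\ge0$ for all $\alpha,\gamma$, and that $\mu(\alpha)>0$. For $q=1$ these numbers are dimensions, by \eqref{eq:cardy}. For $q\ge3$ every term of \eqref{eq:recursion} is positive by the even case at level $k+1$, and the sum is nonempty for $\gamma=\alpha$.

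If $\gamma\sim\alpha$, then $[\gamma]=\lambda[\alpha]$, and $\lambda=([\alpha],[\gamma])/\mu(\alpha)$ is real. So the real span is already spanned by representatives. These are orthogonal by Lemma~\ref{lem:orth} and have positive squares.

(2). Let $q$ be even. An irreducible $(k+1)$-morphism $\beta$ with link boundary $a\cup(s\times I)\cup a$ gives an endomorphism $[\beta]$ of the object $a\times S^{q-1}$ of $\A$. Let $R$ be the real span of all these endomorphisms. By (S), it contains $[\pi]$ for every idempotent $\pi$ with this link boundary, minimal or not. The concatenation of two idempotents along $I$ is an idempotent, and so is the image of an idempotent under a half turn. Hence $R$ is a finite-dimensional unital real algebra, stable under $\vee$.

By the odd case at level $k+1$, the form $(x,y)=\tr(y^\vee x)$ is a Euclidean inner product on $R$. It satisfies $(zx,y)=(x,z^\vee y)$. Thus left multiplication by $z+z^\vee$ is self-adjoint, and $z+z^\vee$ is annihilated by a nonzero polynomial with only real roots.

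Let $\beta$ be an $\alpha$--$\alpha$ bimodule and put $z=[\beta]=e_\alpha ze_\alpha$. Both $z\alpha$ and $z^\vee\alpha$ are multiples of $\alpha$. By \eqref{eq:turn},
\[
\la z^\vee\alpha,\alpha'\ra=\la z\alpha,\alpha'\ra=\Tr(\beta).
\]
Therefore $(z+z^\vee)\alpha=2d_\beta\,\alpha$ with $d_\beta=\Tr(\beta)/\Tr(\alpha)$, and so $d_\beta$ is real. Finally,
\[
\frac{\mu(\alpha)}{\Tr(\alpha)^2}=\sum_\beta\frac{d_\beta^2}{\mu(\beta)}.
\]
All $\mu(\beta)$ are positive by the odd case, and $d_\beta=1$ for $\beta=\alpha$. The sum is therefore positive.
\end{proof}

\subsection{Nondegeneracy}\label{sec:nondeg}

Now assume $(\mathrm{BF}_k)$ as well, and write $w_\alpha=\Tr(\alpha)/\mu(\alpha)$.

\begin{lem}[Attaching a handle]\label{lem:handle}
Let $F=F_0\cup_Y(D^k\times D^q)$. A perfect pairing for $F_0$ induces a perfect pairing for $F$.
\end{lem}
\begin{proof}
For $l\in L(u)$ and $l'\in L'(u)$ we have
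\begin{equation}\label{eq:resolution}
l=\sum_\alpha w_\alpha\,(l\odot\alpha')\alpha,\qquad
l'=\sum_\alpha w_\alpha\,\alpha'(\alpha\odot l').
\end{equation}
Indeed, both sides of each identity are $\A$-linear. They agree on the representatives by Lemma~\ref{lem:orth}, and the representatives generate the modules.

Replacing the boundary pattern $c$ by an isomorphic object of $\A(\partial F)$ does not affect the assertion. By (A4b), applied to a slightly enlarged copy of $S^{k-1}\times D^q$, we may assume that $c$ equals $s\times D^q$ there. Write $x\in V(F;c)$ as $\sum_j m_j\cup l_j$ by (A3), and put $x_\alpha=\sum_jm_j(l_j\odot\alpha')$. By \eqref{eq:resolution} and \eqref{eq:induced},
\begin{equation}\label{eq:expand}
x=\sum_\alpha w_\alpha\,x_\alpha\cup\alpha,\qquad
\la x,\alpha'\cup m'\ra=\la x_\alpha,m'\ra .
\end{equation}
The first formula exhibits $V(F;c)$ as a quotient of a finite sum of skein spaces of $F_0$, so it is finite dimensional. If $x$ pairs to zero with everything, the second formula gives $x_\alpha=0$ for all $\alpha$, and hence $x=0$. The second identity in \eqref{eq:resolution} gives the same two conclusions for $V(\ol F;c)$.
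\end{proof}

\begin{prop}[$S^{k-1}$-relation]\label{prop:relation}
The pairing $\la\,,\ra_k$ is perfect, so $\Phi_k$ is defined. For any choice of representatives with link boundary $s$,
\begin{equation}\label{eq:relation}
\Phi_k(s\times D^{q+1})=\sum_\alpha\frac{\Tr(\alpha)}{\mu(\alpha)}\,[\alpha].
\end{equation}
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:handle} with $F_0$ a ball. Both sides of \eqref{eq:relation} pair with a representative $[\gamma]$ to give $\Tr(\gamma)$, and these vectors span.
\end{proof}

This completes the induction. Under (S) and (BF) all the maps $\Phi_k$ are defined, and the Positivity Theorem holds.

\section{G-Alterfold cobordism category}

\begin{defi}
An object is an oriented $n$-manifold $F$ with a pattern $c$ on $\partial F$. A morphism from $(F_0,c_0)$ to $(F_1,c_1)$ is a pair $(B,x)$, where $B$ is an oriented $(n+1)$-manifold with
\[
\partial B=M\cup(F_0\sqcup\ol{F_1}),\qquad x\in V(M;c_0\sqcup c_1).
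\]
Here $M$ is the space boundary, and it meets the time boundaries $F_i$ along their boundaries. Pairs are taken up to isomorphism relative to the $F_i$. Composition glues manifolds and labels, and the monoidal product is disjoint union. A reflection gives the dagger $(B,x)^\dagger=(\ol B,\theta x)$.
\end{defi}

We orient time boundaries oppositely to \cite{FL26}, to avoid a bar in the state spaces. A \emph{filling} of $(F,c)$ is a morphism to it from the empty object, and a \emph{cofilling} is a morphism from it to the empty object. A vector $w\in V(F;c)$ gives the filling
\[
\Col(w)=(F\times I,\;w\cup c\times I),
\]
called a \emph{collar}. Composing it with a cofilling $(B,y)$ gives $(B,w\cup y)$. In the same way, vectors in $V(\ol F;c)$ give collar cofillings.

\begin{defi}[Alterfold extension]
An Alterfold extension of $\V$ is a symmetric monoidal functor $\mathcal Z$ from this category to finite-dimensional complex vector spaces such that
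\begin{itemize}
\item $\mathcal Z(B,x)$ is linear in $x$;
\item $\mathcal Z(B,x)=Z(x)$ if $B$ is a ball without time boundary;
\item $\mathcal Z(F,c)$ is spanned by the vectors of collars.
\end{itemize}
It is unitary if the state spaces have inner products which make it a monoidal dagger functor.
\end{defi}

For discrete $G$, passing from a $G$-labeled stratification to its bundle sends the gauge transformations of \cite{FL26} to isomorphisms relative to the boundary. This defines a symmetric monoidal functor from their spacetime cobordism category to ours, compatible with daggers. So an Alterfold extension gives a $G$-equivariant spacetime TQFT in their sense.

\section{G-equivariant Alterfold TQFT}

Until Section~\ref{sec:necessity} we assume (S) and (BF).

\subsection{Cuts and the adjacent move}\label{sec:cuts}

\begin{prop}\label{prop:natural}
The map $\Phi_k$ commutes with every oriented automorphism $f$ of the triple $(H_k,U_k,W_k)$.
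\end{prop}
\begin{proof}
For $k=n+1$ this is (A5). In general $f$ is the composite of a gauge transformation and a map $f_0\times\id_G$, with $f_0$ a PL homeomorphism.

A gauge transformation of $H_k$ restricts to $W_k$ and then extends over $W_k\times I$, where it preserves the cut of Definition~\ref{def:move}. By descending induction it preserves $\la\,,\ra_k$, so it commutes with $\Phi_k$ by \eqref{eq:Phi}.

Let $f=f_0\times\id_G$. If $k=0$, then $f$ fixes each $[\alpha]$, and we are done by \eqref{eq:relation}. Let $1\le k\le n$ and put $\Phi^f=f^{-1}\Phi_kf$. Since $\Phi^f$ commutes with cylinders, (A3) shows that
\[
Z^f(x\cup y)=\la\Phi^fx,y\ra_k
\]
defines a functional on $V(\partial H_k)$. We must show that $Z^f=Z$. By Lemma~\ref{lem:span}(3), it is enough to test on $[\alpha]$ for an irreducible $0$-morphism $\alpha$. Write $Z^f[\alpha]=\lambda\Tr(\alpha)$.

Take $x=\alpha\times U_k$. By Lemma~\ref{lem:span}(3), every vector $x\cup y$ is a multiple of $[\alpha]$. Hence $Z^f(x\cup y)=\lambda Z(x\cup y)$ for all $y$, which says that $\Phi^fx=\lambda\Phi_kx$. The map $f$ fixes $x$, so
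\[
f^{-1}\Phi_kx=\lambda\,\Phi_kx.
\]
The functional $\epsilon(w)=Z(w\cup\alpha\times\ol{U_k})$ is invariant under $f$. Thus $\epsilon(\Phi_kx)=\lambda\epsilon(\Phi_kx)$.

It remains to see that $\epsilon(\Phi_kx)\ne0$. Let $p$ be the type of $\alpha$, and regard $\alpha$ as an irreducible $(k-1)$-morphism $\hat\alpha\in E(p\times D^{k-1})=E(p)$. Then $x=\hat\alpha\cup\hat\alpha'$, so
\[
\epsilon(\Phi_kx)=\la(\hat\alpha\odot\hat\alpha')\hat\alpha,\hat\alpha'\ra=\mu(\hat\alpha).
\]
This is nonzero by Theorem~\ref{thm:positive}. Hence $\lambda=1$.
\end{proof}

Every cut $H$ of $B$ therefore gives a map $\Phi_H:V(\partial B)\to V(\partial(B-H))$ which is independent of the parametrization and of the trivialization of the bundle. These maps are natural under isomorphisms, and the maps of disjoint cuts commute.

Let $H=X\times N$ be a $k$-cut of $B$ and $H'=X'\times N'$ a $(k+1)$-cut of $B-H$. Here all four factors are balls, $\dim X=k$ and $\dim X'=k+1$. We call the cuts \emph{adjacent} if $H\cap H'=X\times N'$, where $N'$ is embedded in $\partial N$ and $X$ in $\partial X'$.

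\begin{lem}[Adjacent move]\label{lem:adjacent}
If $B$ is a ball and $H,H'$ are adjacent, then $B-H-H'$ is a ball and $Z\circ\Phi_{H'}\circ\Phi_H=Z$.
\end{lem}
\begin{proof}
Consider first the model $B=H_k\cup(W_k\times I)$, with $H=H_k$ and $H'$ the cut of Definition~\ref{def:move}. There the identity is \eqref{eq:Phi}.

In general, the disk theorem identifies $(N,N')$ with $(D^{q+1},D^q_+)$ and $(X',X)$ with $(D^k\times I,D^k\times 0)$. This identifies $H\cup H'$ with its model. We can respect orientations by reflecting $X$ or $N'$, one of which has positive dimension. So $H\cup H'$ is a ball attached to $B-H-H'$ along an $n$-ball. It follows that $B-H-H'$ is a ball, and that the identification extends over it. The bundles are trivial, so the whole configuration is isomorphic to the model.
\end{proof}

\subsection{Partition function}

A \emph{ball complex} $K$ on $B$ is a finite cover by PL balls with disjoint interiors, such that the boundary of each ball is a union of others. We regard $K$ as a poset. For a finite poset $S$ put
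\[
\Lambda(S)=\{x\in[0,1]^S:\ \text{the support of $x$ is a chain}\}.
\]
This is the cone on its subset $\{\max x=1\}$, which is the standard cubical subdivision of the order complex of $S$. For $S=K$, barycentric subdivision identifies that subset with $B$. For $\rho\in K$ put
\begin{equation}\label{eq:handles}
H_\rho=\{x_\rho=1\}=\Lambda(K_{>\rho})\times\Lambda(K_{<\rho}).
\end{equation}
Both factors are balls, being cones on PL spheres or balls. These are the usual handles of $K$, as in \cite[Chapter 6]{RS72}. The handles of a subcomplex form a regular neighborhood of it, and the handles of the proper faces of $\rho$ meet $H_\rho$ in $\Lambda(K_{>\rho})\times\partial\Lambda(K_{<\rho})$.

\begin{defi}
Remove the handles one at a time, taking each cell before its faces. When its turn comes, $H_\rho$ is an $(n+1-\dim\rho)$-cut. Let $Z_K:V(\partial B)\to V(\emptyset)=\C$ be the composite of the maps $\Phi_{H_\rho}$.
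\end{defi}

Handles of incomparable cells are disjoint, so the order does not matter. Two choices of barycentric subdivision differ by a homeomorphism preserving every cell. It is isotopic to the identity by the Alexander trick, and the isotopy lifts to the bundle. By naturality and (A2), it does not change $Z_K$.

If $\sigma$ is a facet of $\tau$, then $H_\tau\cap H_\sigma=\Lambda(K_{>\tau})\times\Lambda(K_{<\sigma})$. So these two cuts are adjacent whenever they are removed consecutively.

A \emph{bisection} replaces a cell $\tau$ by two cells $\tau_1,\tau_2$ and their common facet $\sigma=\tau_1\cap\tau_2$, where $\tau=\tau_1\cup\tau_2$ and $\partial\sigma=\sigma\cap\partial\tau$ is a union of old cells. All other cells are kept.

\begin{lem}\label{lem:merge}
Let $K^1$ be such a bisection of $K$, with handles $H^1_\rho$. Put $\tilde H_\tau=H^1_{\tau_1}\cup H^1_\sigma\cup H^1_{\tau_2}$, and $\tilde H_\rho=H^1_\rho$ for the other cells of $K$. There is a PL homeomorphism of $B$, isotopic to the identity, which carries every $H_\rho$ onto $\tilde H_\rho$.
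\end{lem}
\begin{proof}
See Appendix~\ref{app:merge}.
\end{proof}

\begin{thm}[Well-defined]\label{thm:welldefined}
The functional $Z_B:=Z_K$ is independent of the triangulation $K$. It is invariant under isomorphisms, multiplicative under disjoint union, and equal to $Z$ when $B$ is a ball.
\end{thm}
\begin{proof}
(1). We first prove invariance under a bisection. By Lemma~\ref{lem:merge}, we may compute $Z_K$ with the cuts $\tilde H_\rho$. In $K^1$, remove $\tau_2,\tau_1,\sigma$ consecutively, and let $\Psi$ be the composite of these three moves. It suffices to show that $\Psi=\Phi_H$ for $H=\tilde H_\tau$.

The cells above $\sigma$ are $\tau_1,\tau_2$ and the cells above $\tau$. So \eqref{eq:handles} gives
\[
H=X\times N,\qquad N=N_1\cup(J\times N_\sigma)\cup N_2 .
\]
Here $X=\Lambda(K_{>\tau})$, $N_i=\Lambda(K^1_{<\tau_i})$, $N_\sigma=\Lambda(K^1_{<\sigma})$, and $J=\Lambda(\{\tau_1,\tau_2\})$ is an interval. Put $U=\partial X\times N$, $W=X\times\partial N$ and $k=\dim X$. Both $\Psi$ and $\Phi_H$ are induced by maps from the skein spaces of $U$ to those of $W$, each enlarged by an outer collar. These local maps do not depend on the rest of $B$. We may therefore replace $B$ by the ball $H\cup(W\times I)$.

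Choose the hemisphere $D^q_+\subset\partial N$ inside $\partial N_2\setminus N_\sigma$, and let $H'=X\times I\times D^q_+$. It is disjoint from $H^1_{\tau_1}$ and $H^1_\sigma$. So in $Z\circ\Phi_{H'}\circ\Psi$ we may perform the cuts in the order
\[
H^1_{\tau_2},\quad H',\quad H^1_{\tau_1},\quad H^1_\sigma .
\]
These are two adjacent pairs. Lemma~\ref{lem:adjacent} gives $\la\Psi x,y\ra_k=Z(x\cup y)$, and hence $\Psi=\Phi_H$.

(2). We connect triangulations by bisections, following \cite{Kir12}. Since common subdivisions exist, it is enough to compare a linear complex in Euclidean space with a subdivision of it. Choose finitely many hyperplanes such that every simplex of either complex is an intersection of some of their closed half-spaces. Cutting a convex cell complex by one hyperplane is a sequence of bisections, taken in order of increasing dimension. After cutting by all the hyperplanes, both complexes become the set of faces of the arrangement which lie in $B$. This proves independence of $K$. Invariance and multiplicativity follow.

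(3). Triangulate a ball as one simplex. It collapses to a vertex, and each elementary collapse removes an adjacent pair of cuts. By Lemma~\ref{lem:adjacent}, $Z_B=Z$.
\end{proof}

Pair a filling with a cofilling by evaluating the partition function on their composite. Call two fillings \emph{equivalent} if they pair equally with every cofilling.

\begin{lem}[Collars]\label{lem:rank}
Suppose that the pairing $Z_{F\times I}$ for $F$ is perfect. Then every filling of $(F,c)$ is equivalent to $\Col(w)$ for a unique $w\in V(F;c)$.
\end{lem}
\begin{proof}
Take finitely many fillings $(B_i,x_i)$ and cofillings $(B'_j,y_j)$. We claim that the matrix of pairings has rank at most $\dim V(F;c)$.

Triangulate all these manifolds so that they induce the same triangulation of $F$, and fix a prism triangulation of $F\times I$. Compute the pairing on $B_i\cup(F\times I)\cup B'_j$. The handles of the cells of $B'_j$ cover $B'_j$ and a regular neighborhood of $F\times\{1\}$ in $F\times I$, which is independent of $i$ and $j$. After an isotopy fixing both ends, this neighborhood is $F\times[\frac12,1]$.

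Remove all the other handles first. This turns $B_i\cup(F\times I)$ into a collar, whose label $w_i\in V(F;c)$ is independent of $j$. The remaining moves apply to $w_i$ a linear functional which is independent of $i$. The claim follows.

Thus the fillings, regarded as functions on the set of cofillings, span a space of dimension at most $\dim V(F;c)$. By hypothesis the linear map from $V(F;c)$ to this space given by collars is injective. So it is bijective.
\end{proof}

\begin{thm}[Global relations]\label{thm:global}
For every cut $H$ of $B$ we have $Z_B=Z_{B-H}\circ\Phi_H$.
\end{thm}
\begin{proof}
We use descending induction on the index $k$ of the cut. For $k=n+1$ the statement is part of Theorem~\ref{thm:welldefined}.

Let $k\le n$. By induction $Z_{W_k\times I}$ is the pairing $\la\,,\ra_k$, which is perfect. For $x\in V(U_k;c)$, the pair $(H_k,x)$ is a filling of $(W_k,c)$. By Lemma~\ref{lem:rank} it is equivalent to some $\Col(w)$. Pairing with collar cofillings gives $\la w,y\ra_k=Z(x\cup y)$ for all $y$, so $w=\Phi_kx$. Pairing with the cofillings supported on $B-H$ gives the assertion.
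\end{proof}

\subsection{The TQFT}

\begin{thm}[Existence and uniqueness]\label{thm:tqft}
The algebra $\V$ has an Alterfold extension with $\mathcal Z(F,c)=V(F;c)$. It is unique up to monoidal natural isomorphism.
\end{thm}
\begin{proof}
Build $F$ by attaching handles. A $0$-handle adds a disjoint ball. For any other handle, Theorem~\ref{thm:global} shows that $Z_{F\times I}$ is induced from the pairing of the preceding stage. By Lemma~\ref{lem:handle}, $Z_{F\times I}$ is perfect for every $F$.

For a morphism $(B,x)$, define $\mathcal Z(B,x)v$ to be the unique $w$ such that $(B,x)\circ\Col(v)$ is equivalent to $\Col(w)$. Composition with a morphism preserves equivalence of fillings, so $\mathcal Z$ is a functor. Its matrix coefficients are
\begin{equation}\label{eq:matrix}
\la\mathcal Z(B,x)v,y\ra=Z_B(v\cup x\cup y).
\end{equation}
This formula shows that $\mathcal Z$ is linear in $x$ and symmetric monoidal. It agrees with $Z$ on balls, and $\Col(w)$ gives the vector $w$.

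Let $\mathcal Z'$ be another extension, with partition function $Z'_B$. Its state spaces are spanned by collars, so every filling is equivalent for $Z'$ to a collar. The proof of Theorem~\ref{thm:global} therefore applies to $Z'$. Removing all the handles of a triangulation gives $Z'_B=Z_B$. The map $w\mapsto\mathcal Z'(\Col(w))$ from $V(F;c)$ to $\mathcal Z'(F,c)$ is surjective by assumption, and injective because $Z_{F\times I}$ is perfect. It is monoidal, and it is natural because both functors satisfy \eqref{eq:matrix}.
\end{proof}

\begin{thm}[Unitarity]\label{thm:unitary}
Suppose that $\V$ has a reflection. Its extension is unitary if and only if $\V$ is \textup{(RP)}.
\end{thm}
\begin{proof}
In a unitary extension $\la x,\theta x\ra$ is the squared norm of a collar, so (RP) holds.

Conversely, assume (RP). The rule $(x^*)'=\theta x$ makes $E(a)$ a finite-dimensional $*$-algebra with a faithful positive trace, hence a $C^*$-algebra. Every minimal idempotent is conjugate, and so annular equivalent, to a projection. Choose projections as representatives. Then $\theta\alpha=\alpha'$ and $\Tr(\alpha)>0$, and $w_\alpha>0$ by Theorem~\ref{thm:positive}.

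In the setting of Lemma~\ref{lem:handle}, formula \eqref{eq:expand} gives
\[
\la x,\theta x\ra=\sum_\alpha w_\alpha\la x,\alpha'\cup\theta x_\alpha\ra=\sum_\alpha w_\alpha\la x_\alpha,\theta x_\alpha\ra .
\]
The change of boundary pattern by (A4b) preserves $\la x,\theta x\ra$, because the mirror image of the cylinder is its inverse. By induction on the handles, $\la x,\theta x\ra\ge0$ on every $V(F;c)$. The pairing is perfect, so $\la x,\theta y\ra$ is an inner product.

By \eqref{eq:Phi} and descending induction, $\theta\Phi_H=\Phi_{\ol H}\theta$ for all cuts. Hence $Z_{\ol B}(\theta x)=\ol{Z_B(x)}$. By \eqref{eq:matrix}, $\mathcal Z$ is a dagger functor.
\end{proof}

\subsection{Necessity}\label{sec:necessity}

\begin{thm}[Necessity]\label{thm:necessity}
A $G$-equivariant $S^n$-algebra which has an Alterfold extension satisfies \textup{(S)} and \textup{(BF)}.
\end{thm}
\begin{proof}
Let $\mathcal Z'$ be an extension, with partition function $Z'$. By (A5), collars give an injection of $V(D^n;c)$ into $\mathcal Z'(D^n,c)$. This proves $(\mathrm{BF}_n)$, so $\Phi_n$ is defined.

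Let $k<n$ and suppose that $\Phi_j$ is defined for all $j>k$. As in the proof of uniqueness, $Z'$ is invariant under these moves. Hence $Z'_{W_k\times I}=\la\,,\ra_k$. The filling $(H_k,s\times D^{q+1})$ has the same vector as some $\Col(\omega)$. Pairing with collars gives
\begin{equation}\label{eq:omega}
(\omega,[y])=\Tr(y)\qquad\text{for every type $b$ and every }y\in E(b).
\end{equation}

First take $k=n-1$. By (A3) and (A4a), $\omega$ is a finite sum of vectors $[x_i]$ with $x_i\in E(a_i)$. If $y$ is nilpotent, so is each operator $v\mapsto yvx_i$. Then \eqref{eq:cardy} and \eqref{eq:omega} give $\Tr(y)=0$. So the Jacobson radical of $E(b)$ lies in the kernel of the nondegenerate trace form, and must vanish. Since $E(a)=E(a\times D^{q-1})$ for types of every dimension, (S) holds.

Now suppose that $(\mathrm{BF}_j)$ holds for $j>k$. By Section~\ref{sec:local}, the maps $\Phi_j$ are defined for $j>k$ and Lemma~\ref{lem:orth} holds at level $k$. Write $\omega$ as a linear combination of finitely many $[\alpha_i]$. For every irreducible $\gamma$ we have $(\omega,[\gamma])=\Tr(\gamma)\ne0$. So $\gamma$ is equivalent to one of the $\alpha_i$. This proves $(\mathrm{BF}_k)$ and completes the induction.
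\end{proof}

\section{Discrete groups and examples}

\subsection{Morita invariance (MI)}

Let $G$ be discrete and let $\V$ be an algebra in the sense of \cite{FL26}. A pattern on a point with the trivial bundle is an element of $G$. So our irreducible $0$-morphisms are the pairs $(\alpha,g)$, where $\alpha$ is a minimal idempotent of the blank disk, that is, an irreducible $0$-morphism of \cite{FL26}. Constant gauge transformations act by $h(\alpha,g)=(\alpha,hg)$ and preserve traces and annular equivalence. Let $G_\alpha$ be the stabilizer of the class of $(\alpha,e)$.

\begin{prop}\label{prop:discrete}
Assume \textup{(S)}.
\begin{enumerate}
\item[(1)] Condition \textup{(BF)} holds if and only if \textup{(CF)} holds and every $G_\alpha$ has finite index.
\item[(2)] Assume \textup{(CF)}. Then \textup{(SS)} holds, $G_\alpha$ is the set of degrees of irreducible $\alpha$--$\alpha$ bimodules, and
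\[
\mu_g(\alpha)=\begin{cases}\mu(\alpha),&g\in G_\alpha,\\0,&g\notin G_\alpha.\end{cases}
\]
In particular, \textup{(MI)} holds if and only if $G_\alpha=G$ for all $\alpha$.
\end{enumerate}
For $n=1$, read ``irreducible bimodule of degree $g$'' as ``nonzero element of $\alpha V_g\alpha$'', and read \eqref{eq:mug} as $\dim\alpha V_g\alpha$.
\end{prop}
\begin{proof}
(1). Let $k\ge1$. Up to a constant gauge transformation, a pattern on $S^{k-1}$ with the trivial bundle is a $G$-labeled sphere with trivial holonomy; for $k=1$ it is a transport. The trivialization extends uniquely over each type and each annular diagram with that link boundary. So $(\mathrm{BF}_k)$ is the $k$-finiteness of \cite{FL26}.

The algebra of the blank disk has finitely many conjugacy classes of minimal idempotents. Thus $0$-finiteness in the sense of \cite{FL26} is automatic, and our classes of $0$-morphisms form finitely many orbits $G/G_\alpha$. Hence $(\mathrm{BF}_0)$ is the finite index condition.

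(2). Theorem~\ref{thm:positive} and Lemmas~\ref{lem:orth} and~\ref{lem:recursion} do not use $(\mathrm{BF}_0)$. The first gives (SS). By Lemma~\ref{lem:recursion},
\[
\mu_g(\alpha)=\bigl([(\alpha,e)],[(\alpha,g)]\bigr).
\]
This vanishes for $g\notin G_\alpha$ by Lemma~\ref{lem:orth}. For $g\in G_\alpha$ the two vectors are equal by Lemma~\ref{lem:span}(3), since their traces agree. In that case $\mu_g(\alpha)=\mu(\alpha)\ne0$, so a bimodule of degree $g$ exists.

Conversely, let $\beta$ be such a bimodule. If $n\ge2$, then $\la[\beta](\alpha,e),(\alpha,g)'\ra=\Tr(\beta)\ne0$, and $g\in G_\alpha$ by Lemma~\ref{lem:span}(2). If $n=1$, then $\mu_g(\alpha)>0$, and again $g\in G_\alpha$.
\end{proof}

For $k\ge1$, formulas \eqref{eq:top} and \eqref{eq:relation} are the $S^{k-1}$-relations of \cite{FL26}. Only Move $0$ changes. It becomes
\[
\Phi_0(1)=\sum_{\alpha}\ \sum_{g\in G/G_\alpha}\frac{\Tr(\alpha)}{\mu(\alpha)}\,[(\alpha,g)],
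\]
with one $\alpha$ from each orbit. The element $g$ records the radial transport to the new boundary sphere. A related summation appears in dimension two in \cite{Tur99}. Under (MI) only $g=e$ is needed, and this is Move $0$ of \cite{FL26}. Their algorithm is a sequence of these moves, so by Theorem~\ref{thm:global} it computes $Z_B$.

\subsection{Examples}

\begin{eg}[A subgroup]
Let $G_0$ be a subgroup of a discrete group $G$, and let $n\ge2$. Assign $\C$ to an empty disk if all its wall labels lie in $G_0$, and $0$ otherwise. Give a tangle or a sphere the value $1$ if all its wall labels lie in $G_0$, and $0$ otherwise. This algebra satisfies (S), (CF) and (RP). All traces and global dimensions of irreducible morphisms are $1$, and $G_\alpha=G_0$.

Condition (MI) holds only for $G_0=G$, whereas an extension exists exactly when $[G:G_0]<\infty$. In that case Move $0$ chooses a coset at each vertex, and Move $1$ tests compatibility along each edge. So the invariant of a closed manifold counts the reductions of its bundle to $G_0$. Taking $G=\mathbb Z$ and $G_0=0$ shows that, for infinite groups, (MI) cannot be dropped without a replacement.
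\end{eg}

\begin{eg}[Backgrounds which are not flat]
Let $G$ be any topological group and $X$ a $G$-space whose homotopy sets and groups in degrees at most $n$ are finite. Take as patterns the sections of the associated bundle with fiber $X$. Let $V(M;c)$ have as basis the homotopy classes of sections extending $c$. Let $Z$ be $1$ on a section which extends over the ball, and $0$ otherwise. Axiom (A3) holds because restriction of sections is a fibration, and (A4) holds by contracting $D^q$. The basis of a disk space is orthonormal, which gives (A5), (RP) and (S). Obstruction theory gives (BF). The extension is an equivariant form of Quinn's finite homotopy theory \cite{Qui95}.

For example, take $G=SO(3)$ and $X=ESU(2)/\{\pm1\}$. The state space of a closed $F$ has as basis the classes of lifts of its bundle to $SU(2)$. Its dimension is $|H^1(F;\mathbb Z/2)|$ if $w_2$ of the bundle vanishes, and $0$ otherwise.
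\end{eg}

\begin{thebibliography}{BHMV95}

\bibitem[BW96]{BW96} J.~W. Barrett and B.~W. Westbury, Invariants of piecewise-linear 3-manifolds, \emph{Trans. Amer. Math. Soc.} 348 (1996).

\bibitem[BHMV95]{BHMV95} C.~Blanchet, N.~Habegger, G.~Masbaum and P.~Vogel, Topological quantum field theories derived from the Kauffman bracket, \emph{Topology} 34 (1995).

\bibitem[Cel26]{Cel26} M.~Cellot, Graded-fusion 2-categories and quantum homotopy invariants of 4-manifolds, arXiv:2608.20959.

\bibitem[D\'ec22]{Dec22} T.~D. D\'ecoppet, Drinfeld centers and Morita equivalence classes of fusion 2-categories, arXiv:2211.04917.

\bibitem[DR18]{DR18} C.~L. Douglas and D.~J. Reutter, Fusion 2-categories and a state-sum invariant for 4-manifolds, arXiv:1812.11933.

\bibitem[ENO05]{ENO05} P.~Etingof, D.~Nikshych and V.~Ostrik, On fusion categories, \emph{Ann. of Math.} 162 (2005).

\bibitem[FL26]{FL26} Z.~Feng and Z.~Liu, G-equivariant Alterfold TQFT in any dimension, arXiv:2610.40041.

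\bibitem[Hai24]{Hai24} B.~Ha\"ioun, Defining extended TQFTs via handle attachments, arXiv:2412.14649.

\bibitem[Hud69]{Hud69} J.~F.~P. Hudson, \emph{Piecewise Linear Topology}, Benjamin, 1969.

\bibitem[Kir12]{Kir12} A.~Kirillov Jr., On piecewise linear cell decompositions, \emph{Algebr. Geom. Topol.} 12 (2012).

\bibitem[Liu24]{Liu24} Z.~Liu, Functional integral construction of topological quantum field theory, arXiv:2409.17103.

\bibitem[Mil56]{Mil56} J.~Milnor, Construction of universal bundles, I, \emph{Ann. of Math.} 63 (1956).

\bibitem[MW12]{MW12} S.~Morrison and K.~Walker, Blob homology, \emph{Geom. Topol.} 16 (2012).

\bibitem[Qui95]{Qui95} F.~Quinn, Lectures on axiomatic topological quantum field theory, in \emph{Geometry and Quantum Field Theory}, Amer. Math. Soc., 1995.

\bibitem[Reu22]{Reu22} D.~Reutter, Higher S-matrices and higher modular categories, lecture on joint work with T.~Johnson-Freyd, PIRSA:22060017, 2022.

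\bibitem[RS72]{RS72} C.~P. Rourke and B.~J. Sanderson, \emph{Introduction to Piecewise-Linear Topology}, Springer, 1972.

\bibitem[SV23]{SV23} K.~S\"ozer and A.~Virelizier, Monoidal categories graded by crossed modules and 3-dimensional HQFTs, \emph{Adv. Math.} 428 (2023).

\bibitem[Tur99]{Tur99} V.~Turaev, Homotopy field theory in dimension 2 and group-algebras, arXiv:math/9910010.

\bibitem[TV12]{TV12} V.~Turaev and A.~Virelizier, On 3-dimensional homotopy quantum field theory, I, \emph{Internat. J. Math.} 23 (2012).

\bibitem[TV92]{TV92} V.~Turaev and O.~Viro, State sum invariants of 3-manifolds and quantum $6j$-symbols, \emph{Topology} 31 (1992).

\bibitem[Wal06]{Wal06} K.~Walker, \emph{TQFTs}, unpublished notes, 2006.

\bibitem[Wal21]{Wal21} K.~Walker, A universal state sum, arXiv:2104.02101.

\bibitem[Wes26]{Wes26} G.~Wesley, Unitary TQFTs, unitary disk-like $n$-categories, and higher Hilbert spaces, arXiv:2609.19713.

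\bibitem[Wil66]{Wil66} R.~E. Williamson Jr., Cobordism of combinatorial manifolds, \emph{Ann. of Math.} 83 (1966).

\end{thebibliography}

\appendix

\section{PL topology}

\subsection{Proposition~\ref{prop:FL}: labeled stratifications}\label{app:FL}

We use two published results.
\begin{itemize}
\item A simplicial map of finite complexes is PL trivial over a neighborhood of any interior point of a top simplex of the target, simultaneously for all subcomplexes of the source \cite[Theorem 1.3.1]{Wil66}.
\item The endpoint of an ambient PL isotopy of a compact manifold is a finite composite of endpoints of isotopies supported in arbitrarily small balls. If the given isotopy fixes the boundary, the factors can be chosen to fix it \cite[Theorem 6.2]{Hud69}.
\end{itemize}
In the first statement, the fiber of a stratified manifold is again stratified, by the product slice lemma of \cite[Appendix A.1]{FL26}. The argument for (A3) below is the usual one \cite{Wal06}, and that for (A4) is adapted from \cite[Appendix A.6]{FL26}.

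\begin{proof}
The bundle glued from the wall labels extends over strata of codimension two by flatness. It extends over deeper strata because their links are simply connected. This construction commutes with restriction, gluing and products, which gives (A1).

On a disk, the identification of bundles is determined by its restriction to the boundary. So the skein space of a disk is the given vector space. The boundary of a ball has trivial holonomy, so the given sphere functional applies to it. It is invariant because oriented PL homeomorphisms of a sphere are isotopic to the identity. Thus (A5) is the nondegeneracy assumed in \cite{FL26}.

Diagrams have stratified collars, into which product collars can be absorbed. An isotopy of $\partial M$ preserving $c$ extends over such a collar so as to preserve the diagram. This reduces isotopies preserving $c$ to isotopies fixing the boundary, and proves (A2).

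For (A3), choose a bicollar $Y\times[-1,1]$ along which the boundary pattern is a product. By Williamson's theorem, a diagram is locally trivial near all but finitely many levels. Cutting at a regular level gives an element of the tensor product. It does not depend on the level, because the slab between two levels is a morphism of $\A(Y)$.

All relations among diagrams follow from relations supported in arbitrarily small balls. For isotopies this is Hudson's theorem. A disk carrying a null relation can be pushed into the interior and shrunk by an isotopy. A small relation misses an interval of levels, and cutting at one of them shows that it holds in the tensor product. So cutting is a well-defined inverse to gluing.

For (A4), consider a diagram or pattern on $X\times D^q$, where $X=D^k$ in (a) and $X=S^{k-1}$ in (b). Make the projection to $D^q$ simplicial, with the closed strata as subcomplexes. Take a point $p$ and a small convex ball $C$ around it, inside a top simplex. Williamson's theorem gives a PL family of homeomorphisms $g_y$ of $X$, for $y\in C$, which carry the stratified fiber over $p$ to that over $y$, with $g_p=\id$. There is no labeled point over $C$.

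Choose a PL homotopy $r_t:D^q\to C$ which starts at the constant map $p$, equals $p$ near $\partial D^q$, and has $r_1(y)=y$ near $p$. The isotopy
\[
(x,y)\longmapsto\bigl(g_{r_t(y)}^{-1}(x),\,y\bigr)
\]
makes the stratification a product near $X\times\{p\}$. Since $G$ is discrete, the labels and the identification of bundles are then products too.

In (a), this isotopy preserves the boundary pattern at all times. Moving $p$ to the center exhibits the diagram as $T(a\times D^q)$. In (b), extend the isotopy by the identity over $N$, and then expand the product region until it covers $S^{k-1}\times D^q$. The trace of the total isotopy is the required pattern on $N\times I$. Its composites with its mirror image are isotopic to products relative to the boundary.
\end{proof}

\subsection{Lemma~\ref{lem:merge}: merging three handles}\label{app:merge}

\begin{proof}
Recall that the dual cell of a simplex in a triangulated manifold $\kappa$ is a ball. Its boundary is the union of the dual cells of the larger simplices and of its intersection with $\partial\kappa$.

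For a nonempty chain $S$ in $K$ and a cell $\kappa\ge\max S$, put
\[
D(S,\kappa)=\kappa\cap\bigcap_{\rho\in S}H_\rho,\qquad
\tilde D(S,\kappa)=\kappa\cap\bigcap_{\rho\in S}\tilde H_\rho .
\]
The first set is the dual cell of the simplex $S$ in the barycentric subdivision of $\kappa$. So the $D(S,\kappa)$ form a ball complex, in which the faces of $D(S,\kappa)$ are the $D(S',\kappa')$ with $S'\supseteq S$ and $\kappa'\le\kappa$.

We claim that the same holds for $\tilde D$. If $\tau\notin S$, then $\tilde D(S,\kappa)$ is a dual cell for the barycentric subdivision of $K^1$. If $\tau\in S$, it is the union of the dual cells of the chains obtained by replacing $\tau$ with $\tau_1$, $\sigma$ or $\tau_2$. There are two cases.
\begin{itemize}
\item Some element of $S$ below $\tau$ is not contained in $\sigma$. Then exactly one replacement is a chain, and we obtain a single ball.
\item Otherwise all three replacements are chains. The two outer balls are disjoint, and the middle one meets each of them in a common facet. Their union is a ball, whose boundary consists of all the other facets.
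\end{itemize}
In every case the boundary of $\tilde D(S,\kappa)$ is the union of the smaller $\tilde D(S',\kappa')$. The interiors are disjoint, since an interior point determines both $S$ and $\kappa$. This proves the claim.

The two ball complexes have the same face poset. Coning in order of increasing dimension gives a PL homeomorphism which carries each $D(S,\kappa)$ onto $\tilde D(S,\kappa)$. It carries $H_\rho$ onto $\tilde H_\rho$ and preserves every cell of $K$. By the Alexander trick it is isotopic to the identity.
\end{proof}

\end{document}
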